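\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\GT}{\mathrm{GT}}
\newcommand{\GGT}{\mathrm{GGT}}
\newcommand{\Peb}{\mathrm{Peb}}
\newcommand{\GPeb}{\mathrm{GPeb}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Derive}{\textup{\textsc{Derive}}}
\newcommand{\Supply}{\textup{\textsc{Supply}}}

\begin{document}

\title{A Short Proof that Guarded Tautologies Have\\
Small Pool Resolution Refutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bonet, Buss, and Johannsen that the
guarded graph tautologies have polynomial size pool resolution refutations in
which all lemmas are input lemmas and no inference is degenerate. The same
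argument proves their theorem on the guarded, xor-ified pebbling tautologies.
One recursive procedure builds both refutations, and the soundness of
resolution is used to show that its inferences are not degenerate. If
w-resolution is allowed, the procedure works for every guarded version of every
formula with a short regular refutation.
\end{abstract}

\section{Introduction}

Most complete SAT solvers combine the DPLL backtracking procedure~\cite{DLL}
with clause learning and restarts. With restarts, such a solver can
polynomially simulate general resolution~\cite{PD}. To our knowledge it is
still open whether it can do so without them. This question goes back to Beame,
Kautz, and Sabharwal~\cite{BKS}. It is usually studied through pool
resolution~\cite{VG,HBPvG} or through the resolution trees with input lemmas of
Buss, Hoffmann, and Johannsen~\cite{BHJ}. In these systems a proof is a regular
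tree whose leaves may repeat clauses derived further to the left. Their
strength lies between that of regular resolution and that of general
resolution.

Formulas that separate regular from general resolution are therefore natural
test cases. Two such families arise by \emph{guarding} an easy formula, that
is, by replacing clauses $C$ with pairs $C\lor y$ and $C\lor\ov y$. They are
the guarded graph tautologies $\GGT_n$ of Alekhnovich, Johannsen, Pitassi, and
Urquhart~\cite{AJPU} and the guarded pebbling tautologies of
Urquhart~\cite{Urq}. Bonet and Buss~\cite{BB} showed that the first family has
polynomial size pool refutations, and Bonet, Buss, and Johannsen~\cite{BBJ}
proved this for both families. Their refutations lie in the restrictive system
regRTI, which allows only input lemmas and only the ordinary resolution rule.
Short pool refutations have since been found for other highly irregular
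formulas~\cite{BK,BT}.

This paper gives a simpler proof of the two regRTI upper bounds
of~\cite{BBJ}. We keep the plan of~\cite{BB,BBJ}: follow a short refutation of
the unguarded formula when the guards allow it, and otherwise branch in order to
learn one more unguarded clause. The difficulty in this plan is to ensure that
every resolution literal really occurs in its premise. A degenerate inference
cannot just be pruned, since the pruned subtree may contain lemmas that are
needed later. The earlier proofs meet this difficulty by prescribing a clause
for each unfinished leaf. For $\GGT_n$ the clause describes a bipartite partial
order, and five auxiliary derivations restore this form after a branching. For
the pebbling formulas there is a separate case analysis on the positions of up
to six vertices.

We prescribe no clauses, and accept from a subproof any conclusion that is false
under the current assignment. Two observations make this possible. First, if
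the clauses that do not mention a variable $x$ are satisfiable, then by
soundness the conclusion obtained after branching on $x$ must mention $x$.
Second, a unit propagation step never forces any pruning, provided the
unit clause is used as the \emph{right} premise. The auxiliary derivations and
the case analysis then disappear, and each family needs only a short
verification.

The paper~\cite{BBJ} also has a separate result, which adapts its refutations of
$\GGT_n$ to greedy, unit-propagating search. We do not reprove that refinement;
the searches that correspond to our refutations need not be greedy.

Section~\ref{sec:prelim} fixes the definitions and states the main theorem.
Section~\ref{sec:learn} describes the recursive procedure. It also shows that,
with w-resolution, guarding never makes a formula with a short regular
refutation hard. Section~\ref{sec:ggt} applies the procedure to the graph
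tautologies, and Section~\ref{sec:peb} to the pebbling tautologies.

\section{Preliminaries and guarded graph tautologies}\label{sec:prelim}

A \emph{clause} is a set of literals with no complementary pair, $\Box$ is the
empty clause, and a \emph{formula} is a set of clauses. An \emph{assignment}
$\rho$ is a consistent set of literals, namely those it makes true; it is
partial unless we call it total. It \emph{falsifies} a clause if it makes all
literals of the clause false. The \emph{restriction} $F|\rho$ is obtained from
$F$ by deleting the clauses that $\rho$ satisfies, and deleting the false
literals from every remaining clause $C$ to give $C|\rho$.

\begin{definition}
Let $\ov\ell\notin A$ and $\ell\notin B$. A \emph{w-resolution} inference on the
variable of $\ell$ derives $(A\setminus\{\ell\})\cup(B\setminus\{\ov\ell\})$
from $A$ and $B$. It is a \emph{resolution} inference if $\ell\in A$ and
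$\ov\ell\in B$, and is \emph{degenerate} otherwise.
\end{definition}

Derivations are directed acyclic graphs (dags) of resolution inferences, unless
w-resolution is explicitly allowed. The \emph{size} of a derivation is its
number of nodes. It is \emph{regular} if no path contains two inferences on the
same variable, and it is a \emph{refutation} if its conclusion is $\Box$.

\begin{definition}[\cite{BHJ}]
A \emph{regRTL}, or \emph{pool}, refutation of $F$ is a regular, ordered binary
tree of resolution inferences with conclusion $\Box$, in which each leaf is
either an \emph{initial clause} from $F$ or a \emph{lemma}. A lemma is a copy of
a clause that occurs earlier in postorder (left subtree, right subtree, root).
An \emph{input tree} is a tree of resolution inferences each of which has a leaf
as a premise. The refutation is \emph{regRTI} if each lemma occurs earlier as
the root of an input subtree. The system \emph{regWRTI} is the same, except that
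inferences outside these input subtrees may be w-resolution inferences.
\end{definition}

\begin{definition}
A \emph{guarded version} $F'$ of $F$ is obtained by choosing some clauses $C$ of
$F$, called the \emph{guarded} clauses, and replacing each by the two clauses
$C\lor g(C)$ and $C\lor\ov{g(C)}$. The \emph{guard} $g(C)$ may be any variable
that does not occur in $C$.
\end{definition}

The graph tautologies go back to Krishnamurthy~\cite{Kri}. They have variables
$x_{i,j}$ for distinct $i,j\in[n]=\{0,\dots,n-1\}$, where $x_{j,i}$ and
$\ov x_{i,j}$ denote the same literal.

\begin{definition}
For $n>1$, the formula $\GT_n$ consists of the clauses
\[
A_i=\bigvee_{j\ne i}x_{j,i}
\qquad\text{and}\qquad
T_{i,j,k}=\ov x_{i,j}\lor\ov x_{j,k}\lor\ov x_{k,i}
\]
for distinct $i,j,k\in[n]$. We write $\GGT_n$ for any guarded version of $\GT_n$
whose guarded clauses are the transitivity clauses $T_{i,j,k}$.
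\end{definition}

For a suitable choice of guards, regular refutations of $\GGT_n$ require
exponential size~\cite{AJPU}. The main theorem holds for every choice.

\begin{theorem}[\cite{BB,BBJ}]\label{thm:ggt}
The formulas $\GGT_n$ have regRTL refutations of size $O(n^6)$ and regRTI
refutations of size $O(n^7)$.
\end{theorem}

By Theorem~5.6 of~\cite{BHJ}, it follows that $\GGT_n$ is refuted by a
polynomial size, non-greedy DPLL search with clause learning and no restarts.

We shall need to unfold dags into trees with lemmas. The \emph{rank} of a dag
derivation is one more than the largest number of inferences, on a single path,
that have no initial clause as a premise. A regular derivation in $N$ variables
has rank at most $N+1$. The next lemma and its proof are those of Theorem~3.3
of~\cite{BHJ}, with rank in place of depth. The change only serves to save a
factor of $n$ in Theorem~\ref{thm:ggt}.

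\begin{lemma}\label{lem:unfold}
A regular refutation of size $S$ and rank $h$ can be converted into a regRTL
refutation of size $O(S)$, and into a regRTI refutation of size $O(hS)$, with
the same initial clauses.
\end{lemma}

\begin{proof}
Unfold the dag into a tree, depth first and from left to right. Branches of the
tree are paths of the dag, so the tree is regular. For regRTL, expand only the
first copy of each derived node. For regRTI, expand a copy unless an earlier
copy was the root of an input subtree.

Let $h(v)$ be the rank of the subderivation of a node $v$. We show by induction
on $v$ that, for $t\ge h(v)$, the $t$-th copy of $v$ is a leaf or the root of an
input subtree. Suppose this copy is expanded. Then so were all earlier copies,
so each of its children is at least the $t$-th copy of a premise of $v$. If one
premise is initial, the claim follows from the induction hypothesis for the
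other. If neither is, both have rank at most $t-1$, so the induction hypothesis
applies to their previous copies, and both children are leaves. This proves the
claim. Hence no node is expanded more than $h$ times.
\end{proof}

\section{Learning the guarded clauses}\label{sec:learn}

The following definition describes the clauses that we can reach without making
a degenerate inference.

\begin{definition}
A variable $x$ is \emph{essential} for a formula $\Phi$ if the clauses of $\Phi$
that do not mention $x$ are simultaneously satisfiable. A clause of $\Phi$ is
\emph{exposed} in $\Phi$ if its literals can be listed as $\ell_1,\dots,\ell_r$
so that, for each $i$, the variable of $\ell_i$ is essential for
$\Phi|\{\ov\ell_1,\dots,\ov\ell_{i-1}\}$.
\end{definition}

For example, call a clause \emph{critical} in $\Phi$ if some total assignment
falsifies it and no other clause of $\Phi$. A critical clause is exposed, since
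this one assignment witnesses the condition for every $i$.

In the next theorem, the family $\calH$ lets the construction discard
irrelevant clauses. For the graph tautologies it will be just $\{F\}$.

\begin{theorem}\label{thm:learn}
Let $F$ be an unsatisfiable formula in $N$ variables, and let $\calH$ be a
family of subsets of $F$ with $F\in\calH$. Assume the following.
\begin{quote}
Whenever $H\in\calH$ and $H|\rho$ is unsatisfiable but has no empty or unit
clause, there is an $H'\in\calH$ with $H'\subseteq H$ such that $H'|\rho$ has a
regRTI refutation of size at most $s$ whose initial clauses are all exposed in
$H'|\rho$.
\end{quote}
Let $F'$ be a guarded version of $F$ with $m$ guarded clauses, each having at
most $w$ literals. Then $F'$ has a regRTI refutation of size $O((mw+1)(N+s))$.
The same holds with regRTL in place of regRTI throughout.
\end{theorem}

\begin{proof}
We write the refutation in postorder, and never erase anything. We keep a set
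$K\subseteq F$ of \emph{known} clauses, which initially holds the unguarded
ones. A clause $C\in F$ is \emph{available under} $\sigma$ if $C\in K$ or
$\sigma$ assigns a value to $g(C)$. In the first case let $C^\sigma$ be $C$.
Otherwise, in the second case, let $C^\sigma$ be whichever of $C\lor g(C)$ and
$C\lor\ov{g(C)}$ has its guard literal false under $\sigma$.

If $\sigma$ falsifies $C$, the operation $\Supply(C,\sigma)$ writes the leaf
$C^\sigma$ when $C$ is available under $\sigma$. When it is not, the operation
derives $C$ from its two guarded copies by one inference, and adds $C$ to $K$.
In both cases the conclusion contains $C$ and is falsified by $\sigma$, and no
variable assigned by $\sigma$ is resolved on.

For $H\in\calH$ and $H|\rho$ unsatisfiable, we now define a recursive procedure
$\Derive(H,\rho)$. It writes a tree of resolution inferences, with conclusion
$D$ say, such that:
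\begin{itemize}
\item[(a)] the tree is regular, it resolves on no variable assigned by $\rho$,
and $\rho$ falsifies $D$;
\item[(b)] $D$ is a logical consequence of those clauses of $H$ that $\rho$ does
not satisfy.
\end{itemize}
Every recursive call will assign more variables of $F$, so the procedure
terminates and we may assume (a) and (b) for the recursive calls. The first
applicable case below is used.

\medskip\noindent
\emph{(i) Some $C\in H$ is falsified by $\rho$.} Call $\Supply(C,\rho)$.

\medskip\noindent
\emph{(ii) Some $C\in H$ restricts to a unit clause $\ell$.} Call
$\Derive(H,\rho\cup\{\ell\})$. If its conclusion does not contain $\ov\ell$,
then $\rho$ already falsifies that conclusion, and we return the tree as it is.
Otherwise call $\Supply(C,\rho\cup\{\ov\ell\})$, and resolve the two conclusions
on $\ell$.

\medskip\noindent
In the remaining cases, take the set $H'$ and the refutation $P$ of $H'|\rho$
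given by the assumption. For each initial clause of $P$, fix a clause $C\in H'$
that restricts to it, and call these clauses $C$ \emph{needed}.

\medskip\noindent
\emph{(iii) All needed clauses are available under $\rho$.} Write $P$ with each
initial clause $C|\rho$ replaced by $C^\rho$. Recompute the other labels in
postorder, giving each lemma the new label of the node that it copies. This
only adds literals that are false under $\rho$. Since $P$ mentions no variable
assigned by $\rho$, all inferences remain correct and (a) holds.

\medskip\noindent
\emph{(iv) Some needed clause $C$ is not available under $\rho$.} List the
literals of $C|\rho$ as $\ell_1,\dots,\ell_r$, in an order that shows it to be
exposed in $H'|\rho$. Put
\[
\sigma_i=\rho\cup\{\ov\ell_1,\dots,\ov\ell_i\}
\qquad\text{and}\qquad
\rho_i=\sigma_{i-1}\cup\{\ell_i\}.
\]
As $g(C)$ does not occur in $C$, the clause $C$ is still not available under
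$\sigma_r$. So a call to $\Supply(C,\sigma_r)$ derives $E_r=C$ and adds it to
$K$. Then, for $i=r,\dots,1$, call $\Derive(H',\rho_i)$ to obtain a clause
$D_i$, and resolve $E_i$ with $D_i$ on $\ell_i$ to obtain $E_{i-1}$. Return the
resulting derivation of $E_0$.

These inferences are not degenerate. The literal $\ell_i$ is in $C$ and has not
yet been resolved on, so $\ell_i\in E_i$. To see that $\ov\ell_i\in D_i$, use
exposure to choose a total assignment $\tau\supseteq\sigma_{i-1}$ that satisfies
all clauses of $H'$ not mentioning the variable of $\ell_i$. We may take
$\ell_i$ to be false in $\tau$. Then $\tau$ satisfies every clause of $H'$ that
does not contain $\ell_i$, and so by (b) it satisfies $D_i$. But $\rho_i$
falsifies $D_i$, and $\tau$ disagrees with $\rho_i$ only on $\ell_i$. Therefore
$\ov\ell_i\in D_i$.

By downward induction on $i$, the derivation of $E_i$ satisfies (a) with
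$\sigma_i$ in place of $\rho$. For $i=0$ this is (a).

\medskip
In all four cases, (b) follows from the soundness of resolution. Indeed, $D$ is
derived from supersets of clauses of $H$ that $\rho$ does not satisfy, and from
conclusions of recursive calls on subsets of $H$ and extensions of $\rho$.

By (a), $\Derive(F,\emptyset)$ writes a regular tree with conclusion $\Box$.
Each leaf is a clause of $F'$, a lemma internal to a copy of some $P$, or a
clause that $\Supply$ derived earlier by one inference from two clauses of $F'$.
So the tree is a regRTI refutation of $F'$ (or a regRTL refutation, if the
refutations $P$ are regRTL).

It remains to bound the size. Case (iv) enlarges $K$, so it occurs at most $m$
times, and each time it makes at most $w$ recursive calls. Thus at most $mw+1$
calls of $\Derive$ are not made from case (ii). Each of these begins a chain of
at most $N$ calls that fall under case (ii), followed by one that does not.
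Apart from its recursive calls, a call writes $O(1)$ nodes in cases (i) and
(ii), at most $s$ in case (iii), and $O(N)$ in case (iv). The bound follows.
\end{proof}

Buss and Ko{\l}odziejczyk~\cite{BK} remark that the irregularity caused by
guards seems to be of an inherently simple kind. The proof above gives a
precise form of this remark, which is not needed for the later sections.

\begin{theorem}\label{thm:w}
Suppose $F$ has $N$ variables and a regular refutation of size $S$. Then every
guarded version of $F$, with $m$ guarded clauses of at most $w$ literals, has a
regWRTI refutation of size $O((mw+1)NS)$.
\end{theorem}

\begin{proof}
Restricting a regular refutation and pruning it gives a regular refutation that
is no larger. So by Lemma~\ref{lem:unfold}, every $F|\rho$ has a regRTI
refutation of size $O(NS)$. Run the procedure above with $\calH=\{F\}$, using
w-resolution to form the clauses $E_{i-1}$ in case (iv). Exposure was used only
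to show that $\ov\ell_i\in D_i$, which is no longer required.
\end{proof}

\section{Refutations of the graph tautologies}\label{sec:ggt}

We verify the assumption of Theorem~\ref{thm:learn} for $\calH=\{\GT_n\}$. The
refutation in the next lemma is not new: its first phase is the one used
in~\cite{BB,BBJ}, and its second phase is St{\aa}lmarck's~\cite{Sta} (see
also~\cite{BG}). What we add is that its initial clauses are exposed.

\begin{lemma}\label{lem:gt}
If $\GT_n|\rho$ has no empty or unit clause, then it has a regular refutation of
size $O(n^3)$ and rank at most $n$ whose initial clauses are all exposed in
$\GT_n|\rho$.
\end{lemma}

\begin{proof}
View an assignment as a directed graph on $[n]$, with an edge $i\to j$ when
$x_{i,j}$ is true. Since no $T_{i,j,k}$ becomes empty or unit, the graph $\rho$
is transitive, and hence acyclic. Rename the vertices so that its sources are
$0,\dots,p-1$. For $i<t\le p$, put
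\[
A_i^t=\bigvee_{j<t,\ j\ne i}x_{j,i}.
\]

The first phase derives $A_i^p$ for each $i<p$. The clause $A_i|\rho$ consists
of $A_i^p$ and the literals $x_{k,i}$ with $k\ge p$ not adjacent to $i$. For
each such $k$, transitivity gives a source $j\ne i$ with $j\to k$. Resolving
with $T_{i,j,k}|\rho=x_{j,i}\lor\ov x_{k,i}$ removes $x_{k,i}$ and adds no new
literal.

The second phase derives $A_i^t$ for $t=p-1,\dots,1$ and $i<t$. Start with
$A_t^{t+1}$, and for each $j<t$ other than $i$, resolve on $x_{j,t}$ with
$T_{i,j,t}=x_{j,i}\lor\ov x_{j,t}\lor x_{i,t}$. This gives $A_i^t\lor x_{i,t}$.
Then resolve with $A_i^{t+1}=A_i^t\lor\ov x_{i,t}$. The last clause obtained is
$A_0^1=\Box$.

A path meets the first phase for at most one $i$, and there it resolves on
distinct variables $x_{k,i}$ with $k\ge p$. At each stage $t$ of the second
phase it resolves on distinct variables $x_{j,t}$ with $j<t<p$, and at most one
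of these inferences has two derived premises. So the refutation is regular and
has rank at most $n$. Its size is $O(n^3)$.

For exposure, note that an acyclic graph $\sigma$ with a source $i$ extends to a
linear order with least element $i$, which falsifies $A_i$ and no other clause
of $\GT_n$. Hence $A_i|\sigma$ is critical in $\GT_n|\sigma$, and every
unassigned variable incident to $i$ is essential for $\GT_n|\sigma$. In
particular the clauses $A_i|\rho$ with $i<p$ are exposed. Every other initial
clause has the form $T_{i,j,k}|\rho$, where $i$ and $j$ are sources. Falsify its
literals by adding the edges
\[
j\to k \ \text{ (unless already present)},\qquad i\to j,\qquad k\to i,
\]
in this order. The first two edges leave sources, so the graph stays acyclic
until the last edge is added. Each edge is incident to a source at the moment it
is added: the first to $j$, and the other two to $i$. So the clause is exposed.
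\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ggt}]
By Lemmas~\ref{lem:gt} and~\ref{lem:unfold}, Theorem~\ref{thm:learn} applies
with $s=O(n^3)$ for regRTL and $s=O(n^4)$ for regRTI. The other parameters are
$m=2\binom n3$, $w=3$, and $N=\binom n2$.
\end{proof}

\section{Refutations of the xor-ified pebbling tautologies}\label{sec:peb}

\begin{definition}
Let $G$ be a dag with $n$ vertices and a single sink $t$, in which every
indegree is $0$ or $2$. The formula $\Peb(G)$ has a clause $x_v$ for each source
$v$, a clause $\ov x_a\lor\ov x_b\lor x_v$ for each vertex $v$ with predecessors
$a$ and $b$, and the clause $\ov x_t$.
\end{definition}

\begin{definition}
Fix $k\ge1$. Give each vertex $v$ a \emph{block} of variables
$x_{v,1},\dots,x_{v,k}$, and let the parity of the block stand for $x_v$. For a
clause $C$ in the variables $x_v$, consider the assignments to the blocks of the
vertices in $C$ whose parities falsify $C$. The set $C^\oplus$ has one clause
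for each such assignment, consisting of the literals that it makes false. For a
set $J$ of clauses, let $J^\oplus=\bigcup_{C\in J}C^\oplus$. We write
$\GPeb^{k\oplus}(G)$ for any guarded version of $\Peb(G)^\oplus$ in which all
clauses are guarded.
\end{definition}

These are the formulas of Urquhart~\cite{Urq}, in the form used in~\cite{BBJ}.
They have at least $\max(n,2^k)$ clauses, so the following bound is polynomial
in their size. The bound stated in the preprint version of~\cite{BBJ} is
$O(2^{11k}n^3)$.

\begin{theorem}\label{thm:peb}
The formulas $\GPeb^{k\oplus}(G)$ have regRTI refutations of size
$O(k^22^{6k}n^3)$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:learn} with $\calH=\{J^\oplus:J\subseteq\Peb(G)\}$.
Suppose $J^\oplus|\rho$ is unsatisfiable. Let $\hat\rho$ assign to $x_v$ the
parity of its block whenever $\rho$ assigns the whole block. Every other block
can still be given either parity, so $J|\hat\rho$ is unsatisfiable. Choose a
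minimal $I\subseteq J$ such that $I|\hat\rho$ is unsatisfiable, and let
$H'=I^\oplus$.

Every clause of $H'|\rho$ is critical, and therefore exposed. To see this, let
$C\in I$, and let $B\in C^\oplus$ be a clause not satisfied by $\rho$. By
minimality, some total $\beta\supseteq\hat\rho$ falsifies $C$ and no other
clause of $I$. Extend $\rho$ first so as to falsify $B$, and then so as to give
the remaining blocks the parities specified by $\beta$. The result falsifies $B$
and no other clause of $H'$.

It remains to find a short regular refutation of $H'|\rho$. The Horn formula
$I|\hat\rho$ is refuted by the usual forward chaining. Go through the vertices
in topological order, and derive the unit $x_v$ if there is a clause with
positive literal $x_v$ whose negative literals can all be removed using units
already derived. Since the formula is unsatisfiable, these units also reduce
some clause with no positive literal to $\Box$. Always remove the negative
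literals of a clause in topological order. Then the resolution variables
increase along every path, so this refutation $Q$ is regular. It has $O(n)$
clauses, and each derived clause has at most two literals.

Now translate $Q$ blockwise, as in~\cite{BBJ}, replacing each clause $E$ by the
set $E^\oplus|\rho$. Initial clauses of $Q$ become subsets of $H'|\rho$. Suppose
$Q$ infers $E$ from $E_0$ and $E_1$ by resolving on $x_u$. Fix a clause $B$ of
$E^\oplus|\rho$, and set its literals false. Each assignment to the unassigned
variables in the block of $u$ then falsifies a clause of $E_0^\oplus|\rho$ or
$E_1^\oplus|\rho$, and this clause mentions all of those variables. Both
parities occur, so a complete binary tree of resolution inferences on those
variables derives exactly $B$. There are at most $2^{2k}$ choices of $B$, and
each tree has at most $2^k$ leaves. We obtain a regular refutation of $H'|\rho$
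of size $O(2^{3k}n)$ and rank at most $kn+1$.

By Lemma~\ref{lem:unfold}, Theorem~\ref{thm:learn} applies with
$s=O(k2^{3k}n^2)$. The other parameters are $m=O(2^{3k}n)$, $w\le3k$, and
$N=kn$, which gives the stated bound.
\end{proof}

\end{document}
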